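\documentclass[a4paper,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}

\title{Roots of generalised Hermite polynomials for all values of the parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We locate every root of the generalised Hermite polynomial $H_{m,n}$, for all $m,n\geq1$. The roots lie inside the elliptic region, exactly one in each cell of the deformed grid of Masoero and Roffelsen. Their distance to the grid obeys an explicit bound of optimal order, valid up to the edges and corners and for every ratio $m/n$. We also prove, with corrected scaling, the conjecture that the roots near a corner converge to the poles of the tritronqu\'ee solution of Painlev\'e I.
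\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $H_k$ be the Hermite polynomials. Up to a constant factor, the generalised Hermite polynomial $H_{m,n}$ is the Wronskian
\[
H_{m,n}(z)=\det\big(H_{m+i}^{(j)}(z)\big)_{0\leq i,j<n},
\]
which has degree $mn$. Its roots are poles of rational solutions of the fourth Painlev\'e equation \cite{NY}, and Clarkson \cite{Cl} found numerically that they form a slightly curved $m\times n$ array.

Masoero and Roffelsen \cite{MR2} explained this pattern in the bulk. They defined a grid by means of elliptic integrals and showed that, as $E=2m+n\to\infty$, there is a root within $O(E^{-3/2})$ of each vertex. Their theorem requires $E$ to be large and $m/n$ to stay away from $0$ and $\infty$. It also omits a fixed positive fraction of the vertices, those nearest to the boundary. We remove all three restrictions and prove the following.
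\begin{enumerate}
\item For all $m,n\geq1$, every root lies inside the elliptic region, and each cell of the grid contains exactly one root.
\item A root in the $N$-th layer from the boundary differs from its vertex by $O(1/N)$ times the local mesh, with an explicit absolute constant. This order is optimal, and we compute the next term.
\item For fixed $m/n$, the rescaled roots near a corner converge to the poles of the tritronqu\'ee solution.
\end{enumerate}

The proof of (1) and (2) uses no large parameter. We realise each vertex of the grid as a marked point on a flat surface, and on this surface we glue ratios of Airy functions into a quasiregular function. Straightening the conformal structure moves the marked point to an exact root. Classical distortion inequalities show that the point moves by less than half a cell.

Section \ref{sec:results} contains the statements. In Section \ref{sec:region} we describe the elliptic region by flat surfaces, and in Section \ref{sec:qc} we construct the roots. Sections \ref{sec:uniform} and \ref{sec:critical} complete the proofs. The appendix gathers the facts on elliptic integrals that we need.

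\subsection*{Note on the Literature}
The closest earlier work is \cite{MR2}. The case of bounded $n$ was treated in \cite{MR1}, except for the roots nearest to the two ends. Buckingham \cite{Bu} described the boundary of the elliptic region and obtained asymptotics outside it. Buckingham and Miller \cite{BM2} approximated the rational Painlev\'e IV solutions by elliptic functions inside it. They had earlier analysed the edges and corners for rational solutions of Painlev\'e II \cite{BM1}, where the tritronqu\'ee solution also appears. A spectral interpretation of the roots is given in \cite{GR}. To our knowledge, the asymptotic results on $H_{m,n}$ with both parameters large all stay away from the boundary, and the containment of the roots in the elliptic region was not known.

The meromorphic functions that we construct are the Nevanlinna functions attached to the roots in \cite{MR1}. For Painlev\'e I, the asymptotic agreement of Nevanlinna labels with Bohr--Sommerfeld numbers appears in \cite{M2}. Quasiconformal gluing is a classical tool of value distribution theory \cite{GO}, and comparing a projective structure with a flat one is in the spirit of \cite{Du}.

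\section{Results}\label{sec:results}

Since $H_{n,m}(z)$ is proportional to $H_{m,n}(iz)$, we assume $m\geq n\geq1$. We write
\[
E=2m+n,\qquad \nu=n/E,\qquad I_m=\{-m+1,-m+3,\dots,m-1\}.
\]

\subsection{The Elliptic Region}
We recall the objects introduced in \cite{MR2}. Let
\[
\mathcal V(\la)=(\la+\alpha)^2-1-\frac{\beta}{\la}+\frac{\nu^2}{4\la^2}.
\]
Let $R$ be the set of $(\alpha,\beta)\in\C^2$ for which the Stokes complex of $\mathcal V$ is isomorphic to the one at $(0,0)$, and let $K=\overline R$. The \emph{elliptic region} $K_a$ is the projection of $K$ to the $\alpha$-plane. Let $s_1,s_2$ be the periods of $\sqrt{\mathcal V}d\la$ over the homology basis of \cite{MR2}, shifted by constants so as to vanish at $(0,0)$. Put $\mathcal S=(-is_1,-is_2)$. We use the following results from \cite[Theorem 2 and \S3.2]{MR2}.
\begin{itemize}
\item[(F1)] The projection $K\to K_a$ and the map $\mathcal S:K\to\frac\pi E\big([-m,m]\times[-n,n]\big)$ are homeomorphisms that respect interiors, edges and corners. Complex conjugation fixes $\mathcal S_1$ and reverses the sign of $\mathcal S_2$.
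\item[(F2)] Near each point of $R$, the pair $(s_1,s_2)$ is a holomorphic coordinate system in which $R=\{\Re s_1=\Re s_2=0\}$.
\item[(F3)] The potential $\mathcal V$ has a triple zero for eight pairs $(\alpha,\beta)$, with distinct values of $\alpha$. Four of these values lie on the coordinate axes, and the other four pairs are the corners of $K$. At a corner $c$ of $K_a$ the triple zero is
\[
\la_c=\frac{1+3\nu^2-c^4}{4c(2+c^2)}.
\]
The interior angle is $2\pi/5$, and both edges are tangent to rays on which $\la_c(2\la_c+c)^2(\alpha-c)^5<0$.
\end{itemize}
For $|x|\leq m$ and $|y|\leq n$, put
\[
(\alpha,\beta)=\mathcal S^{-1}\Big(\frac{\pi x}E,\frac{\pi y}E\Big),\qquad A(x,y)=E^{1/2}\alpha,\qquad B(x,y)=mA(x,y)-E^{3/2}\beta .
\]
Thus $A$ parametrises $E^{1/2}K_a$, and the vertices of the grid are the points $A(j,k)$ with $(j,k)\in I_m\times I_n$. The \emph{cell} of a vertex is the image under $A$ of the square $|x-j|<1$, $|y-k|<1$. The cells are disjoint and their closures cover $E^{1/2}K_a$.

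\subsection{Uniform Asymptotics}
The depth of a vertex, and half of the local mesh, are
\[
d_{j,k}=\min(m-|j|,\,n-|k|)\geq1,\qquad \delta_{j,k}=\min\big(|\partial_xA(j,k)|,\,|\partial_yA(j,k)|\big).
\]

\begin{thm}\label{thm:cells}
For all $m\geq n\geq1$, the $mn$ roots of $H_{m,n}$ can be labelled $a_{j,k}$, $(j,k)\in I_m\times I_n$, so that
\[
a_{j,k}=A(x,y)\quad\text{for some real $x,y$ with}\quad\max\big(|x-j|,|y-k|\big)<\frac1{d_{j,k}} .
\]
In particular, all roots lie in the interior of $E^{1/2}K_a$, and each cell contains exactly one of them.
\end{thm}

For the next statement we need the potential
\begin{equation}\label{eq:V}
V(z)=z^2+m-n+\frac b{z-a}+\frac{(m+n)^2}{4(z-a)^2}.
\end{equation}
For $(a,b)=(A(j,k),B(j,k))$ it has four simple zeros $z_r$, as we shall see, and we set
\[
A_1(j,k)=-\frac1{24}\sum_{r}\frac{V''(z_r)}{(z_r-a)V'(z_r)^2}.
\]

\begin{thm}\label{thm:error}
There is an absolute constant $C$ such that, for all $m\geq n\geq1$ and all $(j,k)\in I_m\times I_n$,
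\begin{align}
|a_{j,k}-A(j,k)|&\leq\frac{\delta_{j,k}}9\Big(\frac1{m+j}+\frac1{m-j}+\frac1{n+k}+\frac1{n-k}\Big),\label{eq:first}\\
|a_{j,k}-A(j,k)-A_1(j,k)|&\leq C\,\delta_{j,k}\,d_{j,k}^{-3}.\label{eq:second}
\end{align}
The order of \eqref{eq:first} is optimal. If $m/n$ is fixed, $k$ is bounded, $d_{j,k}\to\infty$ and $d_{j,k}/m\to0$, then
\begin{equation}\label{eq:sharp}
|a_{j,k}-A(j,k)|\sim\frac{\delta_{j,k}}{12\pi d_{j,k}}.
\end{equation}
\end{thm}

In the range treated in \cite{MR2} one has $\delta_{j,k}\asymp E^{-1/2}$ and $d_{j,k}\asymp E$. There \eqref{eq:first} recovers the error $O(E^{-3/2})$, and \eqref{eq:second} has error $O(E^{-7/2})$.

\subsection{Critical Asymptotics}
The tritronqu\'ee solution $y_T$ is the solution of $y''=6y^2-z$ with $y\sim-\sqrt{z/6}$ in $|\arg z|<4\pi/5$. Let $c$ be a corner of $K_a$. By (F3), exactly one solution $\kappa$ of
\begin{equation}\label{eq:kappa}
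\kappa^5=\frac1{8\la_c(2\la_c+c)^2}=\frac{2c^3(2+c^2)^3}{(1+3\nu^2-c^4)(c^4+4c^2+3\nu^2+1)^2}
\end{equation}
points along the inner bisector at $c$.

\begin{thm}\label{thm:corner}
Fix $m/n$ and let $E\to\infty$. For each pole $p$ of $y_T$, the polynomial $H_{m,n}(E^{1/2}\alpha)$ has a unique root of the form
\[
\alpha_p=c-\kappa pE^{-4/5}+O(E^{-6/5}).
\]
Given a compact set $\mathcal D\subset\C$, for large $E$ every root in $c-\kappa E^{-4/5}\mathcal D$ is one of the $\alpha_p$ with $p\in\mathcal D$.
\end{thm}

This is the critical behaviour conjectured in \cite[\S2.2]{MR2}, with two amendments. The formula announced there has exponents $-2/5$ and $-3/5$. Its expression for $\kappa^5$ has the opposite sign and lacks the square in the denominator.

Combining Theorems \ref{thm:cells} and \ref{thm:corner} gives a new proof of the conjecture of Dubrovin, Grava and Klein \cite{DGK}, first proved by Costin, Huang and Tanveer \cite{CHT}.

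\begin{cor}
The solution $y_T$ has no poles in $|\arg z|<4\pi/5$.
\end{cor}
\begin{proof}
Since $\alpha_p\in K_a$, the number $-\kappa p$ lies in the closed tangent cone of $K_a$ at $c$. This cone has bisector $\kappa$ and opening $2\pi/5$.
\end{proof}

\section{The Elliptic Region}\label{sec:region}

We proceed in three steps. We first construct $A$ by gluing flat pieces, which extends it to complex $(x,y)$. We then show that the extension is univalent on complex lines with a real direction. Finally we estimate its derivative.

\subsection{Flat Surfaces}
For $(x,y)\in\C^2$ with $|\Re x|<m$ and $|\Re y|<n$, put
\[
(l_0,l_1,l_2,l_3)=(m+x,\,n+y,\,m-x,\,n-y),\qquad Z_r=i\pi l_r\quad(r\in\Z_4).
\]
Take four strips $\Sigma_r=\{0\leq\Im w\leq\Im Z_r\}$ and four half-planes $\Pi_r=\{\Im w\geq0\}$. For $t\geq0$ identify
\begin{equation}\label{eq:glue}
Z_r-t\in\Sigma_r\ \text{with}\ -t\in\Sigma_{r+1},\qquad
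Z_r+t\in\Sigma_r\ \text{with}\ t\in\Pi_r,\qquad
-t\in\Pi_r\ \text{with}\ t\in\Sigma_{r+1}.
\end{equation}
The quadratic differential $dw^2$ has four simple zeros on the resulting surface. These are the turning points $z_r=0\in\Sigma_r$.

The left ends of the strips form a half-infinite cylinder of circumference $2\pi(m+n)$, and so a double pole. The other end contains four half-planes and is a pole of order six. Around it, $w$ increases by $Z_0-Z_1+Z_2-Z_3=2\pi i(m-n)$. Consequently there is a unique conformal identification of the surface with a punctured plane $\C\setminus\{a\}$ for which
\[
dw^2=4V(z)\,dz^2,
\]
where $V$ has the form \eqref{eq:V}, and $\Sigma_r$ runs from $a$ to $i^r\infty$. This is the standard horizontal strip decomposition; see \cite{St} and \cite[\S\S3--4]{BS}.

The decomposition persists under small changes of $(a,b)$. On the open set where it occurs, the periods $(Z_0,Z_1)$ are holomorphic and determine $(a,b)$. Hence the inverse functions $a(x,y)$ and $b(x,y)$ are holomorphic. Reflecting the surface shows that $a(x,-y)=\overline{a(x,y)}$ for real $x,y$.

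\begin{lem}\label{lem:ident}
For real $x,y$ we have $(a,b)(x,y)=(A,B)(\pm x,\pm y)$, with a fixed choice of signs.
\end{lem}
\begin{proof}
At $(x,y)=(0,0)$ the surface is invariant under $z\mapsto-z$, so $a=b=0$. By \eqref{eq:birational} in the appendix, near this point we have $E(s_1,s_2)=i\pi G(x,y)$ for some $G\in GL_2(\Z)$. For small real $(x,y)$, (F2) gives $(\alpha,\beta)\in R$, and so $(a,b)=(A,B)\circ G$. Comparing the actions of complex conjugation shows that $G$ is diagonal. Both sides are real-analytic on the open rectangle, so they agree on all of it.
\end{proof}

Our theorems are unaffected by the relabellings $j\mapsto-j$ and $k\mapsto-k$, so we ignore these signs.

\subsection{Univalence}
The next proof is a version of the classical heights argument \cite[\S24]{St}. We use the fact that a horizontal segment of a holomorphic quadratic differential $dw^2$ minimises $\int|\Re\,dw|$ in its homotopy class with fixed endpoints.

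\begin{lem}\label{lem:univalent}
If $(x,y)\neq(x',y')$ and $a(x,y)=a(x',y')$, then $\Im\big(\overline{(x'-x)}(y'-y)\big)>0$. In particular, for $v\in\R^2\setminus\{0\}$, the function $\zeta\mapsto a((x,y)+\zeta v)$ is univalent wherever it is defined.
\end{lem}
\begin{proof}
Primes refer to the second surface. The differentials $\varphi=dw^2$ and $\varphi'=dw'^2$ live on the same punctured plane and differ by $4(b'-b)dz^2/(z-a)\neq0$. Put
\[
J=|\Re\sqrt{\varphi'/\varphi}|-1,\qquad J'=|\Re\sqrt{\varphi/\varphi'}|-1 .
\]
Both functions are $O(z-a)$ at $a$, and $O(z^{-3})=O(|w|^{-3/2})$ at infinity.

Let $w_r,w_r'$ be the coordinates of $\Sigma_r,\Sigma_r'$, continued near $a$ and near $i^r\infty$. The function $\Re(w_r'-w_r)$ has a limit at both places. Let $L_r$ be the limit at $i^r\infty$ minus the limit at $a$. By \eqref{eq:glue}, $w_{r+1}=w_r-Z_r$ near $a$ and $w_{r+1}=Z_r-w_r$ near infinity. Therefore
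\begin{equation}\label{eq:L}
L_{r+2}-L_r=2\Re(Z'_{r+1}-Z_{r+1}).
\end{equation}

Take a long piece of a horizontal line of $\Sigma_r$ or $\Pi_r$. Its ends can be joined by $\varphi'$-vertical arcs to a horizontal line of $\Sigma_r'$ or $\Pi_r'$ respectively, so that the resulting path is homotopic to a segment of that line. The minimising property then gives $\int J|dw|\geq L_r$ along horizontal lines of $\Sigma_r$, and $\int J|dw|\geq0$ along those of $\Pi_r$.

Let $X_T$ be the union of the strips and of the parts $\{\Im w\leq T\}$ of the half-planes. Integrating over the lines, and then exchanging the two surfaces, we get
\[
\int_{X_T}J|\varphi|\geq\sum_rL_r\Im Z_r,\qquad\int_{X_T'}J'|\varphi'|\geq-\sum_rL_r\Im Z_r' .
\]
The sets $X_T$ and $X_T'$ differ only within bounded distance of the lines $\Im w=T$. Replacing $X'_T$ by $X_T$ thus changes the second integral by $O(T^{-1/2})$. Moreover
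\[
J|\varphi|+J'|\varphi'|=-\min_\pm|\sqrt\varphi\pm\sqrt{\varphi'}|^2<0 .
\]
Adding the two inequalities and letting $T\to\infty$ gives $\sum_rL_r\Im(Z_r'-Z_r)>0$. By \eqref{eq:L}, this sum equals $2\pi^2\Im\big(\overline{(x'-x)}(y'-y)\big)$.
\end{proof}

\subsection{Estimates for the Periods}
In this subsection $x,y$ are real. The vertical segments $e_r=[0,Z_r]\subset\Sigma_r$ bound a disc $D$, which consists of $a$ and the left halves of the strips. The exterior of $D$ is divided into four flat half-planes $D_r=\{\Re w_r>0\}$. The domains $D_r$ and $D_{r+1}$ meet along the imaginary semi-axis of $\Pi_r$. Put
\[
\eta=\frac{dz}{2(z-a)\sqrt V}=g\,dw,\qquad\om_r=\int_{e_r}\eta,\qquad\Delta=|\Im(\overline{\om_0}\om_1)|,
\]
and
\[
\varrho=\min\Big(\frac4\pi|\om_0|,\ \frac4\pi|\om_1|,\ \sqrt{\frac{2\Delta}\pi}\Big).
\]
By \eqref{eq:da} in the appendix, $da=\pm(\om_1dx-\om_0dy)$. In particular $\varrho\leq\frac4\pi\delta_{j,k}$ at a vertex. We also use the facts (E1)--(E3) listed there.

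\begin{lem}\label{lem:g}
On the lower half of $\Sigma_r$ we have $|g|\leq\varrho/(2|w|)$. On the upper half, $|g|\leq\varrho/(2|w-Z_r|)$.
\end{lem}
\begin{proof}
The union of $D$, $D_r$ and the open segment $e_r$ is a simply connected domain without turning points. Compose $\int\eta$ with any Riemann map from the unit disc onto it. The derivative of the composition at $0$ has modulus at most $\sqrt{2\Delta/\pi}$, by the area bound (E1). It is also at most $\frac4\pi|\om_0|$ and $\frac4\pi|\om_1|$, by Koebe's one-quarter theorem applied to the non-vanishing univalent functions in (E3). So $|\eta|$ is at most $\varrho/2$ times the hyperbolic metric of curvature $-1$ of this domain.

The map $w\mapsto z$ sends $\Omega=\C\setminus i\big((-\infty,0]\cup[\pi l_r,\infty)\big)$ holomorphically into the domain. By the Schwarz--Pick lemma, $|g|\leq\frac\varrho2\rho_\Omega$, where $\rho_\Omega$ is the hyperbolic density. Let $W=\pi l_r$, $\rho_1=|w|$ and $\rho_2=|w-Z_r|$. The substitution $w=\frac W2(i+\sinh\zeta)$ gives
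\[
\rho_\Omega^{-2}=\rho_1\rho_2\big(1-(\rho_2-\rho_1)^2/W^2\big).
\]
On the lower half of the strip, $0\leq\rho_2(\rho_2-\rho_1)\leq\rho_2^2-\rho_1^2\leq W^2$. Hence $\rho_\Omega\leq1/\rho_1$. The upper half is symmetric.
\end{proof}

\begin{lem}\label{lem:extremal}
Let $\Lambda_r=|\om_r|^2/\Delta$ and $\tau_\pm=\min(1,l_{r\pm1}/l_r)$. Then
\[
\Lambda_r\leq\frac{\log288}\pi+\frac3{4\pi}\log\frac1{\tau_+\tau_-},\qquad
\Lambda_r\leq\frac{\log288}\pi+\frac3{2\Lambda_{r+1}} .
\]
\end{lem}
\begin{proof}
By (E1) and (E2), the extremal length of the curves separating $e_r$ from $e_{r+2}$ is at least $2\Lambda_r$. So $2\Lambda_r$ is at most the Dirichlet integral of any continuous function $\theta$ of finite energy on the sphere that equals $1$ on $e_r$ and $0$ on $e_{r+2}$. We construct such a function.

Rescale the flat metric so that $e_r$ has length $2$, and let $s$ be signed arclength along $\partial D$ from the midpoint of $e_r$. Let $\mathfrak m_\pm$ be the equilibrium measure of the interval $\pm[1,1+2\tau_\pm]$. Its logarithmic energy is $\log(2/\tau_\pm)$. Let $\theta_0(s)$ be the compactly supported function with $d\theta_0=\mathfrak m_--\mathfrak m_+$. Its bounded harmonic extension to a half-plane tends to zero at infinity and has Dirichlet integral
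\begin{equation}\label{eq:douglas}
\frac1\pi\iint\log\frac1{|s-s'|}\,d\theta_0(s)\,d\theta_0(s').
\end{equation}
The mean distance between $\mathfrak m_+$ and $\mathfrak m_-$ is at most $4$. By Jensen's inequality, \eqref{eq:douglas} is therefore at most $\frac1\pi\sum_\pm\log(8/\tau_\pm)$. The universal cover of $D\setminus\{a\}$ is a flat half-plane. On $D$ we define $\theta$ as the maximum of the deck translates of this extension. Its energy on $D$ obeys the same bound.

The flat surface $D_{r-1}\cup D_r\cup D_{r+1}$ is isometric to the half-plane $\Im\zeta>0$ with the metric $\frac12|d(3\zeta-\zeta^3)|$. For $1\leq\zeta\leq2$, boundary arclength is given by $s-1=\frac12(\zeta-1)^2(\zeta+2)$. On the support of $\mathfrak m_+$ this gives
\[
\Big(\frac{ds}{d\zeta}\Big)^2=\frac92(s-1)\frac{(\zeta+1)^2}{\zeta+2}\leq\frac{81}4\tau_+,
\]
and likewise for $\mathfrak m_-$. In the variable $\zeta$, the measures $\mathfrak m_\pm$ thus lie in $[-2,2]$ and have energies at most $\log(9/\sqrt{\tau_\pm})$. On this surface let $\theta$ be the harmonic extension of $\theta_0(s)$. By \eqref{eq:douglas} in the variable $\zeta$, its energy is at most $\frac1\pi\sum_\pm\log(36/\sqrt{\tau_\pm})$. Put $\theta=0$ on $D_{r+2}$. Adding the two energies proves the first inequality.

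For the second, we may assume $l_r\leq l_{r+2}$, since $\Lambda_{r+2}=\Lambda_r$. Return to the unscaled metric. For $0<t<\pi l_r/2$, the points at flat distance $t$ from $e_{r\pm1}$ form a Jordan curve of length $2\pi l_{r\pm1}+4\pi t$. These curves are pairwise disjoint, and each has $|\eta|$-length at least $2|\om_{r+1}|$ by (E2). The Cauchy--Schwarz inequality and (E1) give
\[
2\Delta\geq\sum_\pm\int_0^{\pi l_r/2}\frac{4|\om_{r+1}|^2\,dt}{2\pi l_{r\pm1}+4\pi t}
=\frac{|\om_{r+1}|^2}\pi\sum_\pm\log\Big(1+\frac{\pi l_r}{l_{r\pm1}}\Big).
\]
Hence $\log\frac1{\tau_+\tau_-}\leq2\pi/\Lambda_{r+1}$, and the second inequality follows from the first.
\end{proof}

\begin{pro}\label{pro:derivative}
Suppose that all $l_r\geq1$. Let $v=(v_0,v_1)\in\R^2$, and put $v_{r+2}=v_r$. Then, for every $r$,
\[
|\partial_va|\geq\frac{\varrho\,|v_r|}{\min(1.072\,l_r,\ 1.9)}.
\]
\end{pro}
\begin{proof}
We have $|\partial_va|=|v_0\om_1-v_1\om_0|\geq|v_r|\sqrt{\Delta/\Lambda_r}$. Note that $\frac1\pi\log288<1.803$. The first bound in Lemma \ref{lem:extremal} gives $\Lambda_r\leq1.803+\frac3{2\pi}\log l_r\leq1.803\,l_r^2$, so
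\[
\varrho^2\Lambda_r/\Delta\leq\tfrac2\pi\cdot1.803\,l_r^2<(1.072\,l_r)^2 .
\]
The second bound gives
\[
\frac{\varrho^2\Lambda_r}\Delta\leq1.803\frac{\varrho^2}\Delta+\frac{3\varrho^2}{2|\om_{r+1}|^2}\leq\frac{3.606}\pi+\frac{24}{\pi^2}<1.9^2 .\qedhere
\]
\end{proof}

\section{Quasiconformal Approximation}\label{sec:qc}

Throughout this section $(x,y)=(j,k)\in I_m\times I_n$. The $l_r$ are then odd positive integers, and $a=A(j,k)$.

\subsection{The Airy Model}
For $\Im w\geq0$ write $w=\frac43\zeta^{3/2}$ with $0\leq\arg\zeta\leq\frac{2\pi}3$. Since the zeros of $\mathrm{Ai}$ are negative, we can define $F$ by
\[
e^{F(w)}=e^{-i\pi/6}\,\frac{\mathrm{Ai}(e^{-2\pi i/3}\zeta)}{\mathrm{Ai}(\zeta)}=\frac{\mathrm{Bi}(\zeta)}{2\mathrm{Ai}(\zeta)}-\frac i2,\qquad F(0)=-\frac{i\pi}6 .
\]
The function $F$ is holomorphic in the upper half-plane and continuous on its closure. The first expression and the asymptotic expansion of $\mathrm{Ai}$ give
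\[
F(-\overline w)=-\overline{F(w)},\qquad F(w)=w+\frac Mw+O(w^{-2}),\qquad M=\frac5{18},
\]
uniformly in the closed half-plane. The second expression shows that $\Im e^{F(t)}=-\frac12$ for $t\geq0$. It also shows that $-\frac\pi2<\Im F<0$ on $\R$, with exponential decay.

The bounded harmonic function $U=\Im(w-F)$ is therefore a Poisson integral,
\[
U(t+is)=\int_\R k_s(t-\tau)\,\xi(\tau)\,d\tau,\qquad k_s(t)=\frac s{t^2+s^2}.
\]
Here $\xi$ is positive, even and exponentially decaying, and $\int\xi=\lim_{s\to\infty}sU(is)=M$. It follows that
\begin{equation}\label{eq:U}
0<U\leq M/s,\qquad|\nabla U|\leq U/s,\qquad\partial_sU\leq M/(8s^2).
\end{equation}

Let $h=\pi l_r/2\geq\pi/2$ be half the width of $\Sigma_r$. By \eqref{eq:U}, $\Im F(t+is)=s-U$ increases with $s$ for $s\geq h$. So there is a unique smooth even function $u=u_r>0$ with
\[
\Im F\big(t+ih+iu(t)\big)=h,\qquad\text{that is,}\qquad u(t)=U\big(t+ih+iu(t)\big).
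\]
Using \eqref{eq:U}, and implicit differentiation for the second bound, we obtain
\begin{equation}\label{eq:u}
u\leq\frac Mh,\qquad|u'|\leq\frac uh,\qquad u\leq\frac{k_h*\xi}{1-M/(8h^2)}\leq M'\,k_h*\frac\xi M,\qquad M'=0.282 .
\end{equation}

\subsection{Gluing}
On the lower half $\{w=t+is:0\leq s\leq h\}$ of $\Sigma_r$ put $\sigma(w)=w+isu(t)/h$. Define
\[
\mathcal L(w)=\begin{cases}F(\sigma(w))&\text{on the lower half of }\Sigma_r,\\ Z_r-F(\sigma(Z_r-w))&\text{on the upper half of }\Sigma_r.\end{cases}
\]
The two formulae agree on the midline $\gamma_r=\{s=h\}$, because there $Z_r-w=-\overline w$ and $\Im F(\sigma(w))=h$. Now define $\Phi$ by
\[
\Phi^{(-1)^r}=1-ie^{\mathcal L}\ \text{ on }\Sigma_r,\qquad\Phi^{(-1)^r}=ie^F\ \text{ on }\Pi_r,\qquad\Phi(a)=1 .
\]

\begin{lem}\label{lem:Phi}
The map $\Phi:\C\to\overline\C$ is continuous. Counted with multiplicity, it has $m-1$ zeros and $n-1$ poles, and it takes the value $1$ at $a$ with multiplicity $m+n$. At infinity, $\log|\Phi|=\Re z^2+O(\log|z|)$.
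\end{lem}
\begin{proof}
For $t\geq0$ put $G=e^{F(t)}$. Then $\overline G=G+i$ and $e^{F(-t)}=1/\overline G$. Since $e^{Z_r}=-1$, the values of $\Phi^{(-1)^r}$ at the points $t$, $-t$, $Z_r+t$, $Z_r-t$ of $\Sigma_r$ are
\[
-i\overline G,\qquad G/\overline G,\qquad iG,\qquad\overline G/G .
\]
At the points $t$ and $-t$ of $\Pi_r$ they are $iG$ and $i/\overline G$. These values are compatible with \eqref{eq:glue}.

At both ends of $\Sigma_r$ we have $\mathcal L=w+o(1)$. Near $a$ this gives $\Phi-1\sim(-1)^{r+1}ie^w$, which tends to zero and has winding number $\frac12\sum l_r=m+n$. Near infinity it gives $\log|\Phi|=(-1)^r\Re w+o(1)$. The same holds in $\Pi_r$, which proves the last assertion.

Zeros and poles of $\Phi$ occur only in the strips, where $\mathcal L\in-\frac{i\pi}2+2\pi i\Z$. On the lower boundary of $\Sigma_r$ we have $-\frac\pi2<\Im\mathcal L<0$, and on the upper one $0<\Im\mathcal L-\pi l_r<\frac\pi2$. By the argument principle there are $(l_r-1)/2$ such points. They are zeros for even $r$ and poles for odd $r$.
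\end{proof}

The map $\Phi$ is holomorphic in the half-planes. On the lower half of $\Sigma_r$ its Beltrami coefficient, in the coordinate $w$, is
\[
\mu=\frac{\mu_0}{1-\overline{\mu_0}},\qquad\mu_0=\sigma_{\overline w}=\frac{isu'-u}{2h}.
\]
On the upper half it is $\mu(Z_r-w)$, and we extend $\mu_0$ in the same way. From $\Re\mu_0<0$ and \eqref{eq:u} we get
\begin{equation}\label{eq:mu}
|\mu|\leq|\mu_0|\leq\frac M{\sqrt2h^2}<0.08,\qquad|\mu-\mu_0|\leq|\mu_0|^2,\qquad|\mu_0|^2\leq\frac{u^2}{4h^2}\Big(1+\frac{s^2}{h^2}\Big),
\end{equation}
the last bound being on the lower half. The seams are analytic arcs, so $\Phi$ is quasimeromorphic. The integral of $|\mu|$ with respect to flat area is bounded by an absolute constant, since $\int u\leq\pi M'$. As $V\to\infty$ at infinity, $\mu$ is also integrable in the $z$-plane.

\subsection{Straightening}

\begin{lem}\label{lem:beltrami}
Let $\mu\in L^1(\C)$ with $|\mu|\leq0.08$, and let $a\in\C$. There is a quasiconformal map $\phi(z)=z+o(1)$ of the plane with Beltrami coefficient $\mu$. It satisfies $\sup|\phi(z)-z|\leq C\|\mu\|_{L^1}^{1/2}$ and
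\[
\Big|\pi(\phi(a)-a)+\int\frac{\mu\,d^2z}{z-a}\Big|\leq4\int\frac{|\mu|^2\,d^2z}{|z-a|}.
\]
\end{lem}
\begin{proof}
Let $\mathcal C$ and $\mathcal B$ be the Cauchy and Beurling transforms. The series $\rho=\mu+\mu\mathcal B\mu+\cdots$ converges in $L^p$ for all $p$ close to $2$. So $\mathcal C\rho$ is continuous, bounded and tends to zero at infinity. The supremum bound follows by scaling to $\|\mu\|_{L^1}=1$. The map $\phi=z+\mathcal C\rho$ is the uniform limit of the principal solutions for the truncations of $\mu$ \cite[Chapter 5]{AIM}. Hence it is quasiconformal.

Let $\|\cdot\|$ be the norm of $L^2(d^2z/|z-a|)$. We claim that $\|\mathcal B\|\leq3$. Given a test function $\rho_0$, put $z-a=e^{t+i\vartheta}$ and write $\mathcal C\rho_0-\mathcal C\rho_0(a)=e^{t/2}\Psi(t,\vartheta)$. Then $\Psi$ decays exponentially as $t\to\pm\infty$. By Plancherel's theorem, $\|\mathcal B\rho_0\|$ and $\|\rho_0\|$ are, up to the same factor, the $L^2$ norms of
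\[
(\tfrac12+i\tau+N)\widehat\Psi(\tau,N)\quad\text{and}\quad(\tfrac12+i\tau-N)\widehat\Psi(\tau,N),\qquad(\tau,N)\in\R\times\Z .
\]
The ratio of these multipliers has modulus at most $3$, which proves the claim.

Thus $\|\mathcal B\rho\|\leq\frac3{1-0.24}\|\mu\|\leq4\|\mu\|$. Insert $\rho=\mu+\mu\mathcal B\rho$ into $\pi(\phi(a)-a)=-\int\rho\,d^2z/(z-a)$ and apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{pro}\label{pro:root}
Let $\phi$ be the map of Lemma \ref{lem:beltrami} for the Beltrami coefficient of $\Phi$. Then $a_{j,k}:=\phi(a)$ is a root of $H_{m,n}$, and
\begin{align}
\Big|\pi(a_{j,k}-a)-\sum_r\int_{\gamma_r}u_r\,\eta\Big|&\leq0.093\,\varrho\sum_rl_r^{-3},\label{eq:linear}\\
\pi|a_{j,k}-a|&\leq\varrho\sum_r\big(0.18\,l_r^{-1}+0.093\,l_r^{-3}\big).\label{eq:move}
\end{align}
\end{pro}
\begin{proof}
The function $f=\Phi\circ\phi^{-1}$ is meromorphic. By Lemma \ref{lem:Phi} it has $m-1$ zeros and $n-1$ poles, and $\log|f|=\Re z^2+o(|z|)$. Hence
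\begin{equation}\label{eq:f}
f=e^{z^2}\frac{P_+}{P_-},\qquad\deg P_+=m-1,\quad\deg P_-=n-1,\qquad f-1=O\big((z-a_{j,k})^{m+n}\big).
\end{equation}
So the Taylor coefficients of $e^{-z^2}P_-$ at $a_{j,k}$ of orders $m,\dots,m+n-1$ vanish. We have $e^{-(z+\la)^2}=e^{-z^2}\sum_NH_N(z)(-\la)^N/N!$ and $P_-\neq0$. It follows that the matrix
\[
\Big(\frac{H_{m+i-i'}(a_{j,k})}{(m+i-i')!}\Big)_{0\leq i,i'<n}
\]
is singular. Since $H_N'=2NH_{N-1}$, its determinant is a non-zero multiple of $H_{m,n}(a_{j,k})$. Thus $a_{j,k}$ is a root.

Because $dz^2/(z-a)=g\,dw^2$, the two integrals in Lemma \ref{lem:beltrami} equal $\int\mu g\,d^2w$ and $\int|\mu|^2|g|\,d^2w$. The function $\sigma-w$ vanishes for $s=0$ and equals $iu$ for $s=h$. By Stokes' theorem, each half of $\Sigma_r$ contributes $-\frac12\int_{\gamma_r}u_r\eta$ to $\int\mu_0g\,d^2w$. By \eqref{eq:mu}, the left side of \eqref{eq:linear} is therefore at most $5\int|\mu_0|^2|g|\,d^2w$.

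By \eqref{eq:u}, $u$ is bounded by an average of translates of $M'k_h$. By Jensen's inequality, $u^2$ is bounded by an average of translates of $M'^2k_h^2$. Against an even weight that decreases in $|t|$, the centred translate has the largest integral. Lemma \ref{lem:g} and \eqref{eq:mu} thus give
\begin{align*}
\int_{\gamma_r}u|\eta|&\leq\frac\varrho2\int_\R\frac{M'h\,dt}{(t^2+h^2)^{3/2}}=\frac{\varrho M'}h\leq\frac{0.18\,\varrho}{l_r},\\
\int_{\Sigma_r}|\mu_0|^2|g|\,d^2w&\leq\frac{\varrho M'^2}{4h^3}\int_\R\int_0^1\frac{(1+s^2)\,ds\,dt}{(1+t^2)^2\sqrt{t^2+s^2}} .
\end{align*}
In the double integral, the term $1$ contributes
\[
2\int_0^{\pi/2}\cos^2\vartheta\,\log\cot\tfrac\vartheta2\,d\vartheta=1+2\mathsf G,
\]
where $\mathsf G=0.91596\ldots$ is Catalan's constant. The term $s^2$ contributes at most $\frac12\int(1+t^2)^{-2}dt=\pi/4$. The sum is less than $3.618$, and $5\cdot3.618\cdot2M'^2/\pi^3<0.093$. This proves both estimates.
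\end{proof}

\section{Uniform Asymptotics}\label{sec:uniform}

\begin{proof}[Proof of Theorem \ref{thm:cells}]
If $m=n=1$, the only root is $0=A(0,0)$. Assume $m\geq2$ and fix $(j,k)$. Write $d=d_{j,k}=\min l_r$, $\theta=0.9/d$ and $a=A(j,k)$. We claim that
\begin{equation}\label{eq:claim}
|a_{j,k}-a|<|A((j,k)+\theta v)-a|\qquad\text{for all $v\in\R^2$ with }\max(|v_0|,|v_1|)=1 .
\end{equation}
Since $A$ is a homeomorphism, \eqref{eq:claim} places $a_{j,k}$ in the image of the open square with centre $(j,k)$ and half-side $\theta$. These images are disjoint. So the $mn$ roots $a_{j,k}$ are distinct and exhaust the roots of $H_{m,n}$, and the theorem follows.

To prove the claim, let $T_v=\min_rl_r/|v_r|\geq d$. For $1\leq T\leq T_v$, the function $\zeta\mapsto a((j,k)+\zeta v)$ is univalent in the strip $|\Re\zeta|<T$, by Lemma \ref{lem:univalent}. Map this strip to the unit disc by $\tan(\pi\zeta/4T)$. Koebe's growth theorem gives
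\begin{equation}\label{eq:koebe}
\pi|A((j,k)+\theta v)-a|\geq2T\,|\partial_va|\,\frac{\sin(\pi\theta/2T)}{1+\sin(\pi\theta/2T)} .
\end{equation}
We compare \eqref{eq:koebe} with \eqref{eq:move} in three cases. In the sum in \eqref{eq:move}, a term with $l_r=1$ equals $0.273$, and a term with $l_r\geq3$ is less than $0.0635$.

\emph{Case $d\geq3$.} Take $T=d$. Proposition \ref{pro:derivative} gives $|\partial_va|\geq\varrho/1.9$. The angle $\pi\theta/2T=0.45\pi/d^2$ is at most $\pi/20$, so the fraction in \eqref{eq:koebe} exceeds $1.2/d^2$. The right side of \eqref{eq:koebe} thus exceeds $1.26\varrho/d$. The right side of \eqref{eq:move} is less than $0.77\varrho/d$.

\emph{Case $d=1$, $n\geq2$.} Take $T=\min(T_v,2)$. Proposition \ref{pro:derivative} gives $T|\partial_va|\geq\varrho/1.072$. Since $\sin(0.225\pi)>0.649$, the right side of \eqref{eq:koebe} exceeds $0.73\varrho$. Each of the pairs $l_0,l_2$ and $l_1,l_3$ contains a number at least $3$. So the right side of \eqref{eq:move} is at most $0.673\varrho$.

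\emph{Case $n=1$.} Here $k=0$. By reflection symmetry, $\partial_xa$ is real and $\partial_ya$ is imaginary. Hence $|\partial_va|\geq\delta_{j,k}\geq\pi\varrho/4>\varrho/(1.072\cdot1.2)$. Together with Proposition \ref{pro:derivative}, this gives $T|\partial_va|\geq\varrho/1.072$ for $T=\min(T_v,1.2)$. Since $\sin(0.375\pi)>0.923$, the right side of \eqref{eq:koebe} exceeds $0.895\varrho$. One of $l_0,l_2$ is at least $3$, so the right side of \eqref{eq:move} is less than $0.883\varrho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:error}]
Estimate \eqref{eq:first} follows from \eqref{eq:move}, because $\varrho\leq\frac4\pi\delta_{j,k}$ and $4\cdot0.273/\pi^2<1/9$.

We turn to \eqref{eq:second}. By \eqref{eq:U}, $|u-k_h*\xi|\leq Mu/h^2$. Since $\xi$ is even and has a finite second moment,
\[
\|k_h*\xi-Mk_h\|_{L^1}=O(\|k_h''\|_{L^1})=O(h^{-2}).
\]
On $\gamma_r$ we have $|g|\leq\varrho/2h$. So in \eqref{eq:linear} we may replace $u_r$ by
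\[
Mk_h(t)=\frac M{2i}\Big(\frac1{w-Z_r}-\frac1w\Big),
\]
at the cost of an error $O(\varrho\,l_r^{-3})$.

The differential $\Xi_r=\eta\big/\big(2\int_{z_r}^z\sqrt V\big)$ is single-valued in the region between $\gamma_{r-1}$ and $\gamma_r$. Its only pole there is $z_r$, and it decays at $a$ and at infinity. On $\gamma_r$ we have $\Xi_r=\eta/w$ and $\Xi_{r+1}=\eta/(w-Z_r)$. Up to $O(\delta_{j,k}d_{j,k}^{-3})$, we therefore get
\[
a_{j,k}-a=\frac M{2\pi i}\sum_r\Big(\int_{\gamma_{r-1}}\Xi_r-\int_{\gamma_r}\Xi_r\Big)=M\sum_r\operatorname*{Res}_{z_r}\Xi_r .
\]
Expanding at $z_r$ gives
\[
M\operatorname*{Res}_{z_r}\Xi_r=-\frac{V''(z_r)}{24(z_r-a)V'(z_r)^2}-\frac5{48(z_r-a)^2V'(z_r)} .
\]
The last terms sum to zero, since they are proportional to the residues of the reciprocal of the quartic $(z-a)^2V$. This proves \eqref{eq:second}.

In the regime of \eqref{eq:sharp}, the rescaled parameters $(E^{-1/2}a,E^{-3/2}b)$ are bounded, by (F1). One side $e_r$ has flat length $\pi d_{j,k}=o(E)$, while the other three have lengths of order $E$. So on the scale $E^{1/2}$ exactly two turning points merge, at a point different from $a$. Near them write $V=G(z)\big((z-\hat z)^2-\varepsilon^2\big)$, and put $\la=\hat z-a$, $G_0=G(\hat z)$. Then
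\[
d_{j,k}\sim|G_0|^{1/2}|\varepsilon|^2,\qquad\delta_{j,k}=|\om_r|\sim\frac\pi{2|\la||G_0|^{1/2}},\qquad A_1\sim-\frac1{24\la G_0\varepsilon^2}.
\]
Here $\delta_{j,k}=|\om_r|$ because the curve degenerates, so that $\om_{r+1}/\om_r\to\infty$. Thus $|A_1|\sim\delta_{j,k}/(12\pi d_{j,k})$, and \eqref{eq:sharp} follows from \eqref{eq:second}.
\end{proof}

\section{Critical Asymptotics}\label{sec:critical}

We prove Theorem \ref{thm:corner} by comparing the equations
\begin{align}
\psi''(z)&=\Big(V(z)-\frac1{4(z-a)^2}\Big)\psi(z),\label{eq:osc}\\
\chi''(X)&=(4X^3-2pX-28q)\,\chi(X).\label{eq:cubic}
\end{align}
For $\ell\in\Z_5$, let $\chi_\ell$ be a solution of \eqref{eq:cubic} that is subdominant on the ray $\arg X=2\pi\ell/5$. We use three known results.
\begin{itemize}
\item[(K1)] Cut the plane from $a$ to $e^{i\pi/4}\infty$. The point $a$ is a root of $H_{m,n}$ if and only if, for some $b$, equation \eqref{eq:osc} has a solution subdominant at both $\pm\infty$ and a solution subdominant at both $\pm i\infty$. This is \cite[Theorem 2.2, H.3]{MR1}, after a complex conjugation.
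\item[(K2)] The point $p$ is a pole of $y_T$ if and only if, for some $q$, the Wronskians $W(\chi_1,\chi_3)$ and $W(\chi_2,\chi_4)$ vanish. This $q$ is a Laurent coefficient of $y_T$ at $p$, so it is unique \cite[\S2]{M1}. There is a pole on the negative real axis \cite{JK}.
\item[(K3)] The map from $(p,q)$ to the Stokes multipliers $(\sigma_\ell)$ of \eqref{eq:cubic} is an immersion \cite{Ba}.
\end{itemize}
The two Wronskians are non-vanishing multiples of $\sigma_2$ and $\sigma_3$. Near $\sigma_2=\sigma_3=0$, the relations $1+\sigma_\ell\sigma_{\ell+1}=-i\sigma_{\ell+3}$ express the other multipliers holomorphically in these two. So by (K3) the common zeros of the Wronskians are non-degenerate.

\subsection{The Surface at a Corner}
Perform the gluing \eqref{eq:glue} with $(l_r)=(2m,2n,0,0)$, so that two strips collapse to lines. The resulting potential is $EV_*(\la)$, where $\la=E^{-1/2}(z-a)$ and
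\[
V_*(\la)=(\la+c)^2+\frac{m-n}E+\frac{b_*}\la+\frac{(m+n)^2}{4E^2\la^2}=\frac{(\la-\la_*)^3(\la+3\la_*+2c)}{\la^2}.
\]
The numbers $c,b_*,\la_*$ depend only on $m/n$. By construction, five horizontal rays $\Gamma_0,\dots,\Gamma_4$ leave the triple zero $\la_*$ in anticlockwise order. The ray $\Gamma_0$ ends at $\la=0$, and $\Gamma_\ell$ ends at $i^\ell\infty$ for $1\leq\ell\leq4$.

By the appendix, the corresponding potential $\mathcal V$ also has a triple zero. If $c$ lay on a coordinate axis, the uniqueness in (F3) would make $V_*$ symmetric about that axis. This is impossible, because the only strips run to $+\infty$ and $+i\infty$. So $c$ is a corner of $K_a$. By the reflection symmetries, it suffices to prove the theorem for this corner.

Define a coordinate $\zeta$ near $\la_*$ by $4\zeta^3d\zeta^2=V_*d\la^2$, with $\zeta>0$ on $\Gamma_0$. It continues along each $\Gamma_\ell$ and maps it onto the ray $\arg\zeta=2\pi\ell/5$. Let $\vartheta=d\la/d\zeta$ at $\zeta=0$, so that $\vartheta^5=2\la_*^2/(2\la_*+c)$. Put $\kappa=\vartheta^2/(2\la_*)$. By \eqref{eq:cusp}, this $\kappa$ solves \eqref{eq:kappa}. We check below that it is the stated solution.

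With $\epsilon=E^{-2/5}$, we parametrise all potentials \eqref{eq:V} by
\begin{equation}\label{eq:pq}
a=E^{1/2}(c-\kappa p\epsilon^2),\qquad b=E^{3/2}\big(b_*+2\la_*(\la_*+c)\kappa p\epsilon^2-14q\epsilon^3/\kappa\big).
\end{equation}

\subsection{From Poles to Roots}
Let $(p,q)$ range over a compact set. The substitution $X=\zeta/\epsilon$, $\psi=(d\la/d\zeta)^{1/2}\chi$ turns \eqref{eq:osc} into
\[
\chi''=\Big(4X^3\frac V{EV_*}-\frac{\epsilon^2}2\{\log\la,\zeta\}\Big)\chi=(4X^3-2pX-28q+\mathcal R)\chi,
\]
where the braces denote the Schwarzian derivative. We claim that, on the whole of the five rays,
\[
|\mathcal R|\leq C\epsilon(1+|X|^2).
\]
For small $\zeta$ this follows by Taylor expansion from \eqref{eq:pq}. For $\zeta$ bounded away from zero, $V/(EV_*)-1$ is $O(\epsilon^2/|\zeta|)$. Indeed it is $O(\epsilon^2\la)$ as $\la\to0$, where $\la$ is exponentially small in $\zeta$, and it is $O(\epsilon^2/\la)$ as $\la\to\infty$, where $|\la|\asymp|\zeta|^{5/4}$. In this range we also have $1+|X|=O(\epsilon|X|^2)$. Finally, the Schwarzian derivative is bounded on the rays. This proves the claim.

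Rotate one of the rays to the positive axis, and consider the Riccati equation for $Y=\chi'/\chi$. Writing $Y=-2X^{3/2}(1+e)$, it becomes
\[
e'=2X^{3/2}\big(2e+e^2+O(1/X)\big)\qquad(|e|\leq\tfrac12).
\]
Fix a large $X_0$, independent of $\epsilon$. On $[X_0,\infty)$ the disc $|e|\leq\frac12$ is invariant for decreasing $X$. So some solution stays in this disc on the whole half-line, and it corresponds to the subdominant $\chi$. Let $Y_0$ be the analogous solution for \eqref{eq:cubic}. Then
\[
(Y-Y_0)'=\mathcal R-(Y+Y_0)(Y-Y_0),\qquad\Re(Y+Y_0)\leq-2X^{3/2},
\]
and therefore
\[
|Y-Y_0|(X_0)\leq\int_{X_0}^\infty|\mathcal R|\,e^{-\frac45(X^{5/2}-X_0^{5/2})}dX=O(\epsilon).
\]

Normalise the subdominant solutions to equal $1$ at $X_0$, and continue them to $X=0$. The two Wronskians in (K2), formed for the perturbed equation, are holomorphic in $(p,q)$ and differ by $O(\epsilon)$ from those of \eqref{eq:cubic}. By non-degeneracy, they have exactly one common zero near each common zero of the limit, at distance $O(\epsilon)$. They have no others in the compact set.

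The vanishing of both Wronskians is precisely the condition in (K1). This gives the roots $\alpha_p$. For a negative pole $p$, Theorem \ref{thm:cells} now shows that $\kappa$ lies in the closed tangent cone of $K_a$ at $c$. The only solution of \eqref{eq:kappa} in that cone is the one on the bisector.

\subsection{From Roots to Poles}
Let $a_{j,k}$ be any root, with $f$ as in \eqref{eq:f}. The polynomial $e^{-z^2}P_-^2f'$ has degree $m+n-1$ and vanishes to that order at $a_{j,k}$. Hence the functions
\[
\psi_\pm=(z-a_{j,k})^{(1-m-n)/2}e^{\pm z^2/2}P_\pm
\]
have a constant non-zero Wronskian. Their behaviour at $a_{j,k}$ and at infinity shows that they solve \eqref{eq:osc}, with $a=a_{j,k}$ and some $b$. They satisfy the condition in (K1). Let $(p^*,q^*)$ be the parameters \eqref{eq:pq} of this equation. In view of the previous subsection, the next lemma completes the proof of Theorem \ref{thm:corner}.

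\begin{lem}
If $p^*$ is bounded along a sequence of roots with $E\to\infty$, then so is $q^*$.
\end{lem}
\begin{proof}
First consider real $(x,y)$ such that $E^{-1/2}A(x,y)\to c$, and let $(p,q)$ be the parameters of $(A,B)(x,y)$. Put $\varsigma=|p|^{1/2}+|q|^{1/3}$. By (F1) and (F3), $\epsilon\varsigma\to0$. We claim that the following are equivalent: $p$ is bounded; $\varsigma$ is bounded; the two smallest $l_r$ are bounded.

If $\varsigma$ is bounded, three turning points lie within bounded flat distance of each other, and the other two conditions follow. If $\varsigma\to\infty$, rescale $X$ by $\varsigma$ and pass to a subsequence. We obtain a cubic $4X^3-2p'X-28q'$ with $(p',q')\neq(0,0)$, whose square root has only imaginary periods. This forces $p'\neq0$, since for $p'=0$ the periods form a non-zero lattice invariant under rotation by $2\pi/3$. Hence $p\to\infty$. The cubic also has two distinct zeros, so the sum of the two smallest $l_r$ is at least a constant times $\varsigma^{5/2}$. This proves the claim.

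Apply the claim to the point $(x,y)$ with $A(x,y)=a_{j,k}$. By Theorem \ref{thm:cells}, its $l_r$ differ from those of $(j,k)$ by less than $1$. So the potential $V$ of the vertex $(j,k)$ has bounded $(p,q)$.

Put $z_*=E^{1/2}(c+\la_*)$ and $\rho=E^{1/10}$. On each disc $|z-z_*|\leq C\rho$ we have $V=O(\rho^{-2})$. Outside two discs of radius $O(\rho)$, centred at $z_*$ and at the fourth turning point, we have $|V|\geq\rho^{-2}$. The flat integral of $|\mu|$ is bounded, so $\|\mu\|_{L^1}=O(\rho^2)$ in the $z$-plane. Lemma \ref{lem:beltrami} gives $\phi(z)-z=O(\rho)$.

The preimage under $\phi$ of the disc $|z-z_*|\leq\rho$ thus lies within bounded flat distance of the turning points. On such a set $\Phi$ takes each value a bounded number of times, because $\sigma$ is injective, $|\sigma(w)|\leq2|w|$, and $\mathrm{Bi}/\mathrm{Ai}$ is a fixed meromorphic function. So $f=\psi_+/\psi_-$ has bounded valence in the disc. Equivalently, every non-zero solution of the equation for $\psi_\pm$ has a bounded number of zeros there.

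Suppose that $q^*\to\infty$. On the disc, the coefficient of that equation is then a fixed non-zero multiple of $q^*\rho^{-2}(1+o(1))$. After rescaling, the equation converges to $\psi''=\psi$ on discs of arbitrarily large radius. It would have solutions with arbitrarily many zeros, which is a contradiction.
\end{proof}

\appendix
\section{Elliptic Integrals}

\subsection*{The two curves}
Put $\la=z-a$. On the curve $Y^2=V$ define $\tilde\la$ and $\tilde Y$ by
\[
Y=\la+a+\frac{m+n}{2\la}+2\tilde\la,\qquad\tilde Y=\tilde\la+a+\frac n{2\tilde\la}+2\la .
\]
Expanding the squares shows that each of the equations
\[
Y^2=V,\qquad\tilde Y^2=(\tilde\la+a)^2-E-\frac{ma-b}{\tilde\la}+\frac{n^2}{4\tilde\la^2}
\]
is equivalent to the cubic
\[
4\la\tilde\la(\la+\tilde\la+a)+2n\la+2(m+n)\tilde\la=b-(m+n)a .
\]
The second equation reads $\tilde Y^2=E\,\mathcal V(E^{-1/2}\tilde\la)$, with $\alpha=E^{-1/2}a$ and $\beta=E^{-3/2}(ma-b)$. So the two curves are birational, and
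\begin{equation}\label{eq:birational}
Y\,d\la+\tilde Y\,d\tilde\la=d(\text{polynomial})+\tfrac{m+n}2\,d\log\la+\tfrac n2\,d\log\tilde\la .
\end{equation}
The periods of $Yd\la$ and $-\tilde Yd\tilde\la$ therefore differ by locally constant functions of $(a,b)$.

The cubic is smooth where $\la\tilde\la=0$. Hence a triple zero of either potential corresponds to a cusp of the cubic, and so to a triple zero of the other. At a cusp the Hessian vanishes, which means that $\Theta=2\la+2\tilde\la+a$ satisfies $\Theta^2=4\la\tilde\la$. It follows that
\begin{equation}\label{eq:cusp}
\la(2\la+a)^2=4\la\tilde\la(\la+\tilde\la-\Theta)=\tilde\la(2\tilde\la+a)^2 .
\end{equation}

\subsection*{The periods}
When $V$ has simple zeros, $\eta$ is a holomorphic differential on the elliptic curve $Y^2=V$. The loops around $e_0$ and $e_1$ form a homology basis, and $\om_{r+2}=\pm\om_r$. The Abel map $\int\eta$ identifies the $z$-sphere with the quotient of $\C/(2\om_0\Z+2\om_1\Z)$ by $\pm1$. This gives the following facts.
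\begin{itemize}
\item[(E1)] The sphere has area $2\Delta$ in the metric $|\eta|$.
\item[(E2)] A Jordan curve separating $e_r$ from $e_{r+2}$ has $|\eta|$-length at least $2|\om_r|$.
\item[(E3)] The function $\exp\big(\pi i\,\om_r^{-1}\int\eta\big)$ is univalent on every simply connected domain without turning points.
\end{itemize}

Differentiate $Z_r=\oint\sqrt V\,d\la$, taken around $e_r$, at fixed $\la$. This gives $\partial_bZ_r=2\om_r$ and $\partial_aZ_r=\oint z\,dz/\sqrt V$. The only poles of $z\,dz/\sqrt V$ are the two points at infinity. There it equals $\pm(1+O(z^{-2}))dz$, while $\int\eta=\text{const}\mp\frac1{2z}+O(z^{-2})$. By Riemann's bilinear relation, $\det\partial(Z_0,Z_1)/\partial(a,b)=\pm2\pi i$, in agreement with the Legendre identity in \cite[Appendix A]{MR2}. Inverting the Jacobian gives
\begin{equation}\label{eq:da}
da=\pm(\om_1\,dx-\om_0\,dy).
\end{equation}

\end{document}
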